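\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H^{n-1}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp bounds for the spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the exponentials with frequencies in $\Lambda$ form a frame for
$L^2(D)$, $D\subset\R^n$, with constants $A\le B$, and that $\Lambda$ misses a
ball of radius $R$. For $n\ge2$ we prove that
$$R\le C\Big(\frac BA\Big)^{1-\frac1n}\frac{P(D)}{|D|},$$
where $P(D)$ is the perimeter and $C$ is an absolute constant. This is sharp up
to the value of $C$, for all $n\ge 2$ and all $B/A$, and it follows from an
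estimate valid for every set of finite measure. For tight frames, in particular
for orthogonal bases, we find the best constant: $R\le P(D)/(4|D|)$ in every
dimension. Under a uniform Minkowski condition on $\partial D$, we show that
the optimal dependence on $B/A$ is logarithmic.
\end{abstract}

\maketitle

Let $D\subset\R^n$ be measurable, $0<|D|<\infty$, and let $\Lambda\subset\R^n$
be discrete. We assume throughout that
$E_\Lambda=\{e^{2\pi i x\cdot\lambda}\}_{\lambda\in\Lambda}$ is a frame for
$L^2(D)$, that is,
\begin{equation}\label{frame}
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\hat f(\lambda)|^2\le B\|f\|_2^2,
\qquad f\in L^2(D),
\end{equation}
where $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and we put $K=B/A$. We say
that $\Lambda$ has a \emph{gap of radius $R$} if it misses an open Euclidean
ball of radius $R$. An empty cube of sidelength $2R$ contains such a ball, so
bounds for gaps are also bounds for empty cubes.

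Landau's density theorem \cite{Lan} shows that the gaps are bounded. Iosevich
and Pedersen \cite{IP} estimated them when $\partial D$ has Minkowski dimension
$\alpha=n-s$, $0<s\le 1$. If $D$ is open and
\begin{equation}\label{mink}
|\{x\in D: d(x,\partial D)<\epsilon\}|\le M\epsilon^s\qquad(\epsilon>0),
\end{equation}
their argument gives
\begin{equation}\label{IP}
R\le C_n\big(KM/|D|\big)^{1/s}.
\end{equation}
It uses only the weaker condition $|D\setminus(D+y)|\le M|y|^s$. (In \cite{IP}
the upper Minkowski content stands in place of $M$. For $s<1$ it has to be
understood as a uniform constant, since a cube has content zero. For $s=1$ the
content is at least the perimeter.) Iosevich and Kolountzakis \cite{IK} deduced
that $R\le C_nK/\ell$ if $D$ contains a cube of sidelength $\ell$. Lu \cite{Lu}
obtained $2R\le\pi^2K+2$ for $D=[0,1]$, and Papageorgiou and van Velthoven
\cite{PV} proved an analog of \eqref{IP} for coherent frames. The companion
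question of how $K$ constrains the density of $\Lambda$ is studied in
\cite{Hu}. In this paper we determine the correct dependence of the gaps on $K$
and, for tight frames, the exact constant.

A word on notation. The letters $c,C$ denote positive absolute constants; they
do not depend on $n$ unless a subscript says so. We write $B_r(x)$ for an open
ball, $B_r=B_r(0)$, and $P(D)$ for the De Giorgi perimeter, which is the area
of $\partial D$ in the piecewise smooth case. For open $\Omega$,
$\lambda_1(\Omega)$ is the infimum of $\|\nabla f\|_2^2/\|f\|_2^2$ over
$C_c^\infty(\Omega)$. The roughness of an arbitrary set is measured by
\begin{equation}\label{omega}
\omega_D(t)=\frac{\mathbb E\,|D\setminus(D+tZ)|}{|D|}
=\frac1{|D|}\int|\hat\chi_D(\xi)|^2\big(1-e^{-2\pi^2t^2|\xi|^2}\big)d\xi,
\end{equation}
where $Z$ is a standard Gaussian vector. This function is increasing and tends
to $0$ with $t$. Since $|D\setminus(D+y)|$ is subadditive in $y$, and is at
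most half the total variation of $y\cdot\nabla\chi_D$, we have
\begin{equation}\label{basic}
\omega_D(Lt)\le2L\,\omega_D(t)\quad(L\ge1),\qquad
\omega_D(t)\le\frac{t}{\sqrt{2\pi}}\frac{P(D)}{|D|}.
\end{equation}

Our first theorem makes no assumption on the boundary.

\begin{theorem}\label{main}
Let $n\ge2$, and suppose that $\Lambda$ has a gap of radius $R$. Then
\begin{equation}\label{general}
\omega_D\big(K^{-1/n}R^{-1}\big)\ge c/K.
\end{equation}
In particular,
\begin{equation}\label{per}
R\le C\,K^{1-\frac1n}\,\frac{P(D)}{|D|},
\end{equation}
and if $\omega_D(t)\le mt^s$ for all $t>0$, where $0<s\le1$, then
\begin{equation}\label{frac}
R\le(Cm)^{\frac1s}K^{\frac1s-\frac1n}.
\end{equation}
The estimate \eqref{frac} also holds for $n=1$ and $s<1$, with $C_s$ in place
of $C$.
\end{theorem}

If $|D\setminus(D+y)|\le M|y|^s$ we may take $m=n^{s/2}M/|D|$. Thus
\eqref{frac} improves \eqref{IP} by the factor $K^{1/n}$, and Example
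\ref{holes} shows that nothing more can be gained in this class. When $K=1$ we
can identify the constant in \eqref{per}.

\begin{theorem}\label{tight}
Let $n\ge1$ and $A=B$. If $\Lambda$ has a gap of radius $R$, then
$$R\le\frac{P(D)}{4|D|}.$$
The constant $\frac14$ is best possible in every dimension, even for orthogonal
bases.
\end{theorem}

If the full strength of \eqref{mink} is used, the power of $K$ becomes a
logarithm.

\begin{theorem}\label{logthm}
Let $n\ge1$, let $D$ be open, and let $\epsilon>0$ be such that
$D_\epsilon=\{x\in D:d(x,\partial D)>\epsilon\}$ is not empty. If $\Lambda$ has
a gap of radius $R$, then
\begin{equation}\label{cosh}
4\pi^2R^2\le\lambda_1(D_\epsilon)+\epsilon^{-2}\arccosh^2\sqrt K.
\end{equation}
In particular, \eqref{mink} implies that
\begin{equation}\label{log}
R\le(1+\log K)\big(2M/|D|\big)^{1/s}.
\end{equation}
\end{theorem}

Applying \eqref{cosh} to an inscribed cube of sidelength $\ell$, with
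$\epsilon=\ell/4$, gives $R\le(\sqrt n+1+\log K)/\ell$ in place of the bound
$C_nK/\ell$ of \cite{IK}. The following examples show that the three theorems
are sharp.

\begin{example}\label{box}
The box $D=\prod[0,a_j]$ has the orthogonal basis with
$\Lambda=\prod a_j^{-1}\Z$. There is a gap of radius
$\frac12(\sum a_j^{-2})^{1/2}$, while $P(D)/(4|D|)=\frac12\sum a_j^{-1}$. These
numbers are equal for $n=1$, and in any dimension their ratio tends to $1$ as
$a_1\to0$. So the constant in Theorem \ref{tight} is optimal. Thin boxes also
show that Theorem \ref{main} is sharp for $K\le2$.
\end{example}

The next two examples use the following observation. Let $E_\Gamma$ be an
orthogonal basis of $L^2(Q)$, let $D\subset Q$, and suppose that
\begin{equation}\label{obs}
\int_{Q\setminus D}|g|^2\ge\delta\int_Q|g|^2
\quad\text{for all } g\in\operatorname{span}E_{\Gamma\cap B_R}.
\end{equation}
If $g$ is the projection of $f\in L^2(D)$ on this span, then
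$\|g\|^2=\langle f,g\rangle\le\sqrt{1-\delta}\,\|f\|\|g\|$. By Parseval's
identity, $\Lambda=\Gamma\setminus B_R$ satisfies \eqref{frame} with
$A=\delta|Q|$ and $B=|Q|$.

\begin{example}\label{holes}
Let $K\ge2$, $\delta=1/K$ and $2R=|B_1|^{-1/n}$. By the Minkowski--Hlawka
theorem there is a lattice $L$ of covolume $1$ whose dual satisfies
$L^*\cap B_{2R}=\{0\}$. Let $V$ be the Voronoi cell of $L$, choose $a$ with
$|V\cap B_a|=\delta$, and put $S=L+\overline{B_a}$. Let $Q$ be an open
fundamental parallelepiped of $NL$, with $N$ a large integer, and let
$$D=Q\setminus S,\qquad\Gamma=N^{-1}L^*.$$
The function $\chi_S$ has mean $\delta$, and its Fourier coefficients on $Q$
vanish off $L^*$. No two distinct points of $B_R$ differ by an element of
$L^*$, so \eqref{obs} holds with equality. We obtain a frame with $B/A=K$ and a
gap of radius $R$.

The divergence theorem for $x/a$ on $V\cap B_a$ shows that $\partial S$ has
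area at most $n\delta/a$ per cell. Since $a\ge(\delta/|B_1|)^{1/n}$ and
$n|B_1|^{2/n}\le2\pi e$, for large $N$ we get
$$P(D)/|D|\le CRK^{\frac1n-1}.$$
So \eqref{per}, and by \eqref{basic} also \eqref{general}, is reversed up to an
absolute constant. Moreover $\omega_D\le2\delta+2\omega_Q$, and
$\omega_Q(t)\le(C_Lt/N)^s$. Combining this with \eqref{basic} gives
$\omega_D(t)\le CK^{-1}(tRK^{1/n})^s$ for all $t$, if $N$ is large. Hence
\eqref{frac} is sharp for all $n$, $s$ and $K$.
\end{example}

\begin{example}\label{interval}
Let $Q=(0,2)$, $D=(0,1)$, $\Gamma=\frac12\Z$ and $R\ge1$. By Tur\'an's lemma
(see \cite{Naz}), \eqref{obs} holds with $\delta=e^{-CR}$, so $R=c\log K$.
Multiply $D$ by $(0,n)^{n-1}$ and $\Lambda$ by $(\frac1n\Z)^{n-1}$. This
preserves $K$ and $R$, and \eqref{mink} holds with $M=4^s|D|$. Thus \eqref{log}
is sharp in every dimension, up to a factor depending on $s$. This also settles
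the case $n=s=1$ omitted from Theorem \ref{main}: there \eqref{per} is false,
and \eqref{log} holds with $M=P(D)$.
\end{example}

\begin{example}
The exponent in \eqref{per} is optimal even for Riesz bases on connected
domains. Divide $[0,1]^n$ into $N^n$ equal cubes and remove an interior one,
obtaining $D_0$. Let $\Lambda_0=\Z^n\setminus N\Z^n$. Splitting $D_0$ into
cubes and $\Lambda_0$ into cosets of $N\Z^n$ reduces the map
$f\mapsto\hat f|_{\Lambda_0}$ to the unitary Fourier matrix of $(\Z/N\Z)^n$
with one row and one column deleted. Its singular values are $1$ and
$N^{-n/2}$, so we have a Riesz basis with $K=N^n$. Put $q=N^{n-1}$ and
$I=\{0,\dots,q-1\}^n$. By the Fourier transform on $(\Z/q\Z)^n$, the same holds
for $D=D_0+I$ and $\Lambda=\Lambda_0+q^{-1}I$. This set $\Lambda$ misses
$(0,1)^n$, while $P(D)/|D|\le8nK^{\frac1n-1}$.
\end{example}

The proof of \eqref{IP} tests \eqref{frame} on $\chi_D$. To prove Theorem
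\ref{main} we test it on $g\chi_D$, with $g$ band-limited. This shows that near
\emph{every} point, at distances of order $n/R$, the complement of $D$ has
average density at least $c/K$. The isoperimetric inequality then converts
density $1/K$ into boundary area of order $RK^{1/n-1}$ per unit volume.

Translating $\Lambda$ does not affect \eqref{frame}, so in all the proofs we
assume that $\Lambda\cap B_R=\emptyset$. We need five lemmas. The first is the
argument of \cite[Lemma 9]{IP}, which draws on \cite{BCT}, with a Gaussian
translation in place of a dyadic decomposition.

\begin{lemma}\label{linear}
We have $\omega_D(1/R)\ge1/(3K)$.
\end{lemma}

\begin{proof}
Let $f_\pm$ be the characteristic function of $D\setminus(D\pm y)$. Since
$D\cap(D+y)$ is the translate of $D\cap(D-y)$ by $y$,
$$(e^{2\pi i\lambda\cdot y}-1)\hat\chi_D(\lambda)
=e^{2\pi i\lambda\cdot y}\hat f_+(\lambda)-\hat f_-(\lambda).$$
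Hence
$\sum_\Lambda|e^{2\pi i\lambda\cdot y}-1|^2|\hat\chi_D(\lambda)|^2
\le4B|D\setminus(D+y)|$. Put $y=Z/R$ and take expectations. As
$|\lambda|\ge R$, we get $2(1-e^{-2\pi^2})A|D|\le4B|D|\,\omega_D(1/R)$.
\end{proof}

The next lemma is an inequality of Logvinenko--Sereda type for $D^c$. As in
\cite{IK}, we integrate \eqref{frame} over translates of $\Lambda$.

\begin{lemma}\label{LS}
Suppose that $\omega_D(2n/R)\le\frac14$. If $g\in L^2(\R^n)$ and $\hat g$
vanishes outside $B_{R/2}$, then $\int_{D^c}|g|^2\ge\|g\|_2^2/(7K)$.
\end{lemma}

\begin{proof}
Put $T=R/2$. By \eqref{omega}, $\int_{B_{T/n}}|\hat\chi_D|^2\ge|D|/2$.
Integrating $\sum_\Lambda|\hat\chi_D(\lambda-\xi)|^2\le B|D|$ over
$\xi\in B_{T+T/n}(y)$ gives
$$\#(\Lambda\cap B_T(y))\le2B\,|B_{T+T/n}|\le2eB\,|B_T|.$$
The left side vanishes when $|y|<T$. For $f\in L^2(D)$, average
$A\|f\|_2^2\le\sum_\Lambda|\hat f(\lambda-\xi)|^2$ over $\xi\in B_T$ to obtain
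$$A\|f\|_2^2\le\int|\hat f(y)|^2\,\frac{\#(\Lambda\cap B_T(y))}{|B_T|}\,dy
\le2eB\int_{|y|\ge T}|\hat f|^2 .$$
Take $f=g\chi_D$. Outside $B_T$ we have $\hat f=-\widehat{g\chi_{D^c}}$, so
$\int_D|g|^2\le2eK\int_{D^c}|g|^2$. Finally, $2eK+1\le7K$.
\end{proof}

For a set $F$, write $\theta^F_r(x)=|B_r(x)\setminus F|/|B_r|$.

\begin{lemma}\label{window}
Suppose that $\omega_D(2n/R)\le\frac14$. There is a probability measure $\mu$
on $(0,\infty)$ such that $\int r^4d\mu\le C(n/R)^4$ and
$$\int\theta_r^D(x)\,d\mu(r)\ge\frac1{7K}\qquad\text{for every }x\in\R^n.$$
\end{lemma}

\begin{proof}
Let $N=n+2$ and $\psi(\zeta)=(1-|\zeta|^2)_+^2$ on $\R^N$. Then $\psi\in H^2$,
and $\Delta\psi=8|\zeta|^2-4N(1-|\zeta|^2)$ in the unit ball. For $0\le k\le4$
the integral $\int_0^1(1-\rho^2)^k\rho^{N-1}d\rho$ is comparable to
$N^{-k-1}$. Hence $\|\Delta\psi\|_2^2\le CN^4\|\psi\|_2^2$.

Let $G$ be the radial function on $\R^N$ with $\|G\|_2=1$ whose Fourier
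transform is a positive multiple of $\psi(2\zeta/R)$. Let $\mu$ be the
distribution of $|X|$ under $|G(X)|^2dX$. The moment bound follows from
Plancherel's theorem.

By Archimedes' theorem, the uniform measure on a sphere of radius $r$ in
$\R^{n+2}$ projects to the uniform measure on $B_r\subset\R^n$. Therefore
$$\int_{\R^2}|G(y,z)|^2dz=\int\frac{\chi_{B_r}(y)}{|B_r|}\,d\mu(r)
\qquad\text{for a.e. } y\in\R^n.$$
Now apply Lemma \ref{LS} to $g=G(\cdot-x,z)$ and integrate in $z$.
\end{proof}

\begin{lemma}\label{iso}
If $F$ has finite measure and finite perimeter, and $r,\sigma>0$, then
$$\int_F\min(\theta_r^F,\sigma)\,dx\le
rP(F)\Big(\frac{4\sigma^{1/n}}n+\min(2^n\sigma,1)\Big).$$
\end{lemma}

\begin{proof}
Fix $x$, and put $\theta=\theta_r^F(x)$ and $E=B_r(x)\setminus F$. Let $p(x)$
be the perimeter of $F$ inside $B_r(x)$, so that $\int p=|B_r|P(F)$. By the
divergence theorem for the field $(y-x)/r$, the spherical part of the boundary
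of $E$ has area at most $p(x)+\frac nr|E|$. If $\theta>0$, the isoperimetric
inequality gives
$$\frac nr|B_r|\,\theta^{1-\frac1n}\le P(E)\le2p(x)+\frac nr|B_r|\,\theta.$$
If $0<\theta\le2^{-n}$, the last term is at most half the left side, so
$$\min(\theta,\sigma)\le\sigma^{\frac1n}\theta^{1-\frac1n}
\le\sigma^{\frac1n}\,\frac{4r}n\,\frac{p(x)}{|B_r|}.$$
If $\theta>2^{-n}$, then $\min(\theta,\sigma)\le\min(2^n\sigma,1)\,\theta$. To
finish, integrate over $F$. The integral $\int_F\theta_r^F$ is the mean of
$|F\setminus(F+y)|$ over $y\in B_r$, and so is at most $rP(F)$.
\end{proof}

The last lemma is a standard use of heat smoothing and the coarea formula.

\begin{lemma}\label{approx}
For every $t>0$ there is a set $F$ with $|F\triangle D|\le6\,\omega_D(t)|D|$
and $P(F)\le18\,\omega_D(t)|D|/t$.
\end{lemma}

\begin{proof}
Let $u(x)=\mathbb E\chi_D(x+tZ)$. Then $\|u-\chi_D\|_1=2\omega_D(t)|D|$, so the
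set $Y=\{|u-\chi_D|\ge\frac13\}$ has measure at most $6\omega_D(t)|D|$. For a
unit vector $v$ we have $\partial_vu=t^{-1}\mathbb E[\chi_D(x+tZ)\,Z\cdot v]$,
so $|\nabla u|\le1/t$. By the coarea formula,
$\int_{1/3}^{2/3}P(\{u>a\})\,da\le|Y|/t$. Take $F=\{u>a\}$ for a suitable
$a\in(\frac13,\frac23)$, and note that $F\triangle D\subset Y$.
\end{proof}

\section*{Proof of Theorem \ref{main}}

Let $n\ge2$ and $t=K^{-1/n}/R$. It suffices to prove \eqref{general}, since
\eqref{per} then follows from \eqref{basic} and \eqref{frac} is immediate.

If $K\le64^n$, Lemma \ref{linear} and \eqref{basic} give
$\omega_D(t)\ge1/(384K)$. So assume that $K>64^n$. If
$\omega_D(2n/R)>\frac14$, then \eqref{basic} gives
$\omega_D(t)\ge1/(16nK^{1/n})\ge1/K$. We may therefore assume that Lemma
\ref{window} applies.

Put $\delta=1/(7K)$. For $j\in\Z$ let
$$\rho_j=(1+1/n)^j,\qquad r_j=n\rho_j/R,\qquad \mu_j=\mu((r_{j-1},r_j]).$$
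Terms with $\mu_j=0$ are omitted below. For $r_{j-1}<r\le r_j$ we have
$\theta_r^F\le e\,\theta_{r_j}^F$. So for every set $F$,
\begin{equation}\label{split}
\min\Big(\int\theta_r^Fd\mu,\ \delta\Big)
\le e\sum_j\mu_j\min\big(\theta^F_{r_j},\delta/\mu_j\big).
\end{equation}
By Lemma \ref{window}, $\sum\mu_j(1+\rho_j^4)\le C$. For $0<\beta\le\frac12$,
H\"older's inequality gives
\begin{equation}\label{holder}
\sum_j\mu_j^{1-\beta}\rho_j
\le C\Big(\sum_j\rho_j^{\frac1\beta}(1+\rho_j^4)^{1-\frac1\beta}\Big)^\beta
\le C\Big(\sum_j\min(\rho_j^2,\rho_j^{-2})\Big)^\beta\le Cn^\beta .
\end{equation}

Let $F$ be the set from Lemma \ref{approx}. Integrate \eqref{split} over $F$,
and use Lemma \ref{iso} with $\min(2^n\sigma,1)\le(2^n\sigma)^{1/2}$. Then use
\eqref{holder} with $\beta=\frac1n$ and $\beta=\frac12$. We obtain
$$\int_F\min\Big(\int\theta_r^Fd\mu,\ \delta\Big)dx
\le\frac{CP(F)}R\Big(n^{\frac1n}\delta^{\frac1n}
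+n^{\frac32}(2^n\delta)^{\frac12}\Big)
\le\frac{CP(F)\,\delta^{1/n}}R .$$
The last step is trivial for $n=2$. For $n\ge3$ it holds because
$\delta^{\frac12-\frac1n}\le\delta^{\frac16}\le2^{-n}$.

Now $\theta_r^D(x)\le\theta_r^F(x)+|B_r(x)\cap F\setminus D|/|B_r|$, and the
last term has integral $|F\setminus D|$. Hence, by Lemmas \ref{window} and
\ref{approx},
$$\delta|D|=\int_D\min\Big(\int\theta_r^Dd\mu,\ \delta\Big)dx
\le|F\triangle D|+CtP(F)\le C\omega_D(t)|D|.$$
This is \eqref{general}.

Finally let $n=1$ and $s<1$. If $\omega_D(2/R)>\frac14$, then
$R\le2(4m)^{1/s}$ and we are done. Otherwise, use a fixed radial
$\psi\in C_c^\infty(B_1)$ in the proof of Lemma \ref{window}. Then $\mu_j$ is
independent of $R$ and decays faster than any power of $\rho_j=2^j$ as
$j\to+\infty$. Lemma \ref{iso} and Lemma \ref{approx} with $t=\sigma r$ give
$\int_D\min(\theta_r^D,\sigma)\le C\omega_D(\sigma r)|D|$. Integrating
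\eqref{split} with $F=D$ over $D$, we get
$$\delta\le Cm\,\delta^s\sum_j\mu_j^{1-s}r_j^s\le C_s\,m\,\delta^sR^{-s},$$
which is \eqref{frac}. \qed

\section*{Proof of Theorem \ref{tight}}

Sharpness was shown in Example \ref{box}. We may assume that $P(D)<\infty$. We
may also assume that $D$ is bounded, because \eqref{frame} passes to
$D\cap B_r$ and $P(D\cap B_r)\le P(D)$. The set
$$U=\{y:|D\cap(D+y)|>0\}$$
is then open, bounded and symmetric. The first lemma combines the known fact
that tightness depends only on $U$ (compare \cite{Hu}) with Yudin's idea of
bounding a covering radius by a Dirichlet eigenvalue (see \cite{Yu}).

\begin{lemma}\label{yudin}
If $\Omega\ne\emptyset$ is open and $\Omega-\Omega\subset U$, then
$4\pi^2R^2\le\lambda_1(\Omega)$.
\end{lemma}

\begin{proof}
Let $g(y)=|D\cap(D+y)|$, so that $\hat g=|\hat\chi_D|^2\in L^1$. Since $A=B$,
we have $\sum_\Lambda\hat g(\lambda-\xi)=A|D|$ for every $\xi$. Let
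$\Phi\in C_c^\infty(U)$. By Wiener's lemma, $\Phi=g\Psi$ with
$\hat\Psi\in L^1$. Therefore
$$\sum_\Lambda\hat\Phi(\lambda)
=\int\hat\Psi(\xi)\sum_\Lambda\hat g(\lambda-\xi)\,d\xi
=A|D|\Psi(0)=A\Phi(0).$$
Taking for $\Phi$ the autocorrelation of $f\in C_c^\infty(\Omega)$ gives
$\sum_\Lambda|\hat f(\lambda)|^2=A\|f\|_2^2$. The same holds for the
derivatives of $f$, so
$A\|\nabla f\|_2^2=\sum_\Lambda4\pi^2|\lambda|^2|\hat f(\lambda)|^2
\ge4\pi^2R^2A\|f\|_2^2$.
\end{proof}

It remains to find such an $\Omega$ with
\begin{equation}\label{polya}
\lambda_1(\Omega)\le\frac{\pi^2}4\Big(\frac{P(D)}{|D|}\Big)^2.
\end{equation}
For $n=1$ take the longest interval of $D$. From now on $n\ge2$.

For convex $D$ and $\Omega=D$, \eqref{polya} is P\'olya's inequality \cite{Po};
see \cite{CLS} for extensions. For general $D$ the choice $\Omega=D$ fails. We
shall take for $\Omega$ a solution of an isoperimetric problem and apply the
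Heintze--Karcher volume comparison \cite{HK}. This strategy goes back to Buser
\cite{Bu}, and it gives the constant $\pi^2/4$ on closed manifolds of
nonnegative Ricci curvature \cite{SB}. The new difficulty is that the
constraint $\Omega-\Omega\subset U$ acts as an obstacle, so that the mean
curvature of $\partial\Omega$ need not be constant and has no evident sign.
Lemma \ref{curv} below replaces the sign condition.

Call a set $F$ \emph{admissible} if $|F\cap(F+y)|=0$ for all $y\notin U$. The
set $D$ is admissible. Any two density points of an admissible set differ by an
element of $U$, so such sets lie in a fixed ball, up to translations and null
sets. Admissibility is preserved by $L^1$ limits. Let
$$h=\inf\{P(F)/|F|: F\text{ admissible},\ |F|>0\}\le P(D)/|D|.$$
By the isoperimetric inequality, the volumes in a minimizing sequence are
bounded below. By compactness in $BV$ the infimum is attained at a set
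$\Omega$, and $h>0$.

\begin{lemma}\label{compare}
Let $\phi$ be bounded, measurable, and nonnegative outside some ball. Suppose
that $\phi+\phi(\cdot-y)\ge0$ a.e.\ for each $y\notin U$. Then the minimum of
$J(F)=P(F)+\int_F\phi$ over all sets of finite measure is attained at an
admissible set.
\end{lemma}

\begin{proof}
Intersecting with the ball increases neither $J$ nor the volume. So by
compactness there is a minimizer $F$ of least volume. Let $y\notin U$. Then
$F'=F+y$ minimizes the functional $J'$ defined by $\phi(\cdot-y)$. By
submodularity of the perimeter,
$P(F\setminus F')+P(F'\setminus F)\le P(F)+P(F')$. Hence
$$J(F\setminus F')+J'(F'\setminus F)
\le J(F)+J'(F')-\int_{F\cap F'}\big(\phi+\phi(\cdot-y)\big)\le J(F)+J'(F').$$
So $F\setminus F'$ also minimizes $J$, and therefore $|F\cap F'|=0$.
\end{proof}

Call a bounded set $F$ \emph{$\kappa$-minimal} if
$P(F)\le P(F')+\kappa|F\triangle F'|$ for all $F'$. For admissible $F$ we have
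$$P(F)+h|F\triangle\Omega|\ge h|F|+h|\Omega\setminus F|\ge h|\Omega|=P(\Omega).$$
By Lemma \ref{compare} with $\phi=h(1-2\chi_\Omega)$, the left side is
minimized by an admissible set. Thus $\Omega$ is $h$-minimal.

We use three facts from the regularity theory of $\kappa$-minimal sets
\cite[Chapters 21, 26, 28]{Mag}.
\begin{enumerate}
\item[(i)] After a change on a null set, $F$ is open. Its boundary is the
disjoint union of a $C^1$ hypersurface $\partial^*F$, of area $P(F)$, and a
compact set of zero $\HH$ measure. Moreover
$\HH(\partial F\cap B_r(x))\ge c_nr^{n-1}$ for all $x\in\partial F$ and all
small $r$.
\item[(ii)] A point of $\partial F$ touched by a ball contained in $F$ lies in
$\partial^*F$. (A tangent cone there is a minimizing cone containing a
half-space, and hence is a half-space.)
\item[(iii)] Suppose that the $F_k$ are $\kappa$-minimal and
$|F_k\triangle F|\to0$. Then each point of $\partial^*F$ has a cylindrical
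neighborhood in which $F$ and, for large $k$, $F_k$ are the subgraphs of $C^1$
functions $v$ and $v_k$, with $v_k\to v$ in $C^1$.
\end{enumerate}

Since $\Omega$ is now open and admissible, $\Omega-\Omega\subset U$. Let
$\Sigma=\partial\Omega\setminus\partial^*\Omega$, and let $\nu$ be the outer
normal. Where $\Omega$ is the subgraph of $v$, put $W=\sqrt{1+|\nabla v|^2}$.
By $h$-minimality, the distributional mean curvature
$H=-\operatorname{div}(\nabla v/W)$ is a function with $|H|\le h$. By elliptic
regularity, $v\in W^{2,p}_{loc}$ for all $p<\infty$. So $H$ is a.e.\ the sum of
the principal curvatures $k_i$, taken positive for a ball.

\begin{lemma}\label{curv}
We have $\int_{\partial^*\Omega}H^2\le h\int_{\partial^*\Omega}H$.
\end{lemma}

\begin{proof}
The idea is that mean curvature flow keeps disjoint sets disjoint, and so
preserves admissibility. We use one step of the discrete flow of \cite{ATW}.

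Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. If
$y\notin U$ and $d(x)>0$, the balls $B_{d(x)}(x\pm y)$ miss $\Omega$. It
follows that $d+d(\cdot-y)\le0$ everywhere. For $\tau>0$ let $d_\tau$ be the
function $d/\tau$ truncated to $[-2h,2h]$. Lemma \ref{compare} with
$\phi=-d_\tau$ gives an admissible set $F_\tau$ that minimizes
$$P(F)+\int_{F\triangle\Omega}|d_\tau|$$
among all sets. In particular $F_\tau$ is $2h$-minimal.

Let $X$ be a smooth vector field with compact support disjoint from $\Sigma$.
At $F=(\mathrm{id}+\tau X)(\Omega)$ the functional equals
$$P(\Omega)+\tau\int_{\partial^*\Omega}
\Big(H\,X\cdot\nu+\tfrac12(X\cdot\nu)^2\Big)+o(\tau).$$
Letting $X\cdot\nu$ approximate $-H$ in $L^2$, we see that the minimum is at
most $P(\Omega)-\frac\tau2\int H^2+o(\tau)$. On the other hand, $F_\tau$ is
admissible, so $P(F_\tau)-P(\Omega)\ge h(|F_\tau|-|\Omega|)$. Together these
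give
\begin{equation}\label{energy}
\frac12\int_{\partial^*\Omega}H^2\le\liminf_{\tau\to0}\frac1\tau
\int_{F_\tau\triangle\Omega}q_\tau\,dx,\qquad q_\tau=h\sgn d-|d_\tau|.
\end{equation}
We have $q_\tau\le h$ everywhere, $q_\tau\le0$ where $|d|\ge h\tau$, and
$q_\tau\le-h$ where $|d|\ge2h\tau$. Since $|\partial\Omega|=0$, \eqref{energy}
forces $|F_\tau\triangle\Omega|\to0$. So (iii) applies along a sequence
$\tau\to0$, which we now fix.

Consider a cylinder as in (iii), with coordinates $(x',x_n)$, and a continuous
$\eta\ge0$ compactly supported in it. The Euler--Lagrange equation of $F_\tau$
is
$$-\operatorname{div}\frac{\nabla v_\tau}{\sqrt{1+|\nabla v_\tau|^2}}=H_\tau,
\qquad H_\tau(x')=d_\tau(x',v_\tau(x')).$$
Since $v_\tau\to v$ in $C^1$ and $|H_\tau|\le2h$, we have $H_\tau\to H$ weakly
in $L^2$. Almost everywhere, $-\nabla d$ is the normal at the nearest boundary
point. Hence $-\partial_nd=(1+o(1))/W(x')$ uniformly between the two graphs,
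near the support of $\eta$.

Discard the region $|d|>2h\tau$, where $q_\tau<0$, and substitute $u=d/\tau$ on
each vertical segment between the graphs. For either sign of $H_\tau$ this
gives
$$\frac1\tau\int_{F_\tau\triangle\Omega}\eta\,q_\tau\,dx
\le\int\eta(x',v(x'))\,W(x')\int_0^{H_\tau(x')}(h-u)\,du\,dx'+o(1).$$
The inner integral is $hH_\tau-\frac12H_\tau^2$, which is concave in $H_\tau$.
So the upper limit of the left side is at most
$\int_{\partial^*\Omega}\eta\,(hH-\frac12H^2)$.

Next let $N_\epsilon$ be the $\epsilon$-neighborhood of $\Sigma$. By the
density estimate in (i) and Vitali's covering lemma, for small $\tau$,
$$\frac1\tau\int_{N_\epsilon}(q_\tau)_+
\le\frac h\tau\,|N_\epsilon\cap\{|d|<h\tau\}|
\le C_nh^2\,\HH(\partial\Omega\cap N_{2\epsilon}).$$
The right side tends to $0$ with $\epsilon$. Take a partition of unity near
$\partial\Omega$, subordinate to $N_\epsilon$ and finitely many cylinders. Add
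the estimates and let $\epsilon\to0$. Then \eqref{energy} becomes
$\frac12\int H^2\le\int(hH-\frac12H^2)$, as required.
\end{proof}

Let $0\le u\le1/h$. Then $|uH|\le1$, so $e^{-uH}\le1-uH+u^2H^2$. By Lemma
\ref{curv},
\begin{equation}\label{expH}
\int_{\partial^*\Omega}e^{-uH}
\le P(\Omega)-u\Big(\frac1h-u\Big)\int_{\partial^*\Omega}H^2\le P(\Omega).
\end{equation}
By (ii), every $x\in\Omega$ has the form $y-u\nu(y)$, with
$y\in\partial^*\Omega$ and $u=d(x)$. For almost all such pairs $(y,u)$ we have
$uk_i(y)\le1$, because $B_u(x)\subset\Omega$. At these pairs the Jacobian of
$(y,u)\mapsto y-u\nu(y)$ satisfies $0\le\prod(1-uk_i)\le e^{-uH}$. In local
coordinates this map is continuous and belongs to $W^{1,p}$ with $p>n$, so the
area formula applies to it \cite{MM}. By \eqref{expH},
$$|\{x\in\Omega:d(x)<t\}|\le tP(\Omega)=th|\Omega|\qquad(0\le t\le1/h).$$

We finish with P\'olya's test function
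$f=\sin(\frac\pi2\min(hd,1))\in H_0^1(\Omega)$. The last estimate gives
$$\int_\Omega f^2\ge|\Omega|\int_0^1\sin^2\frac{\pi u}2\,du=\frac{|\Omega|}2.$$
Since $|\nabla f|^2=(\pi h/2)^2(1-f^2)$ a.e.\ in $\Omega$, it follows that
$\lambda_1(\Omega)\le(\pi h/2)^2$. This proves \eqref{polya}, and Lemma
\ref{yudin} gives $R\le P(D)/(4|D|)$. \qed

\section*{Proof of Theorem \ref{logthm}}

We use a continuous analog of the Chebyshev polynomials, in the spirit of the
eigenvalue estimates of \cite{FT}. The function
$\varphi(u)=\cosh(2\pi\epsilon\sqrt u)$ is entire, and $|\varphi|\le1$ on
$(-\infty,0]$. Let $f_0\in C_c^\infty(D_\epsilon)$ with $\|f_0\|_2=1$, and
define $f$ by
$$\hat f(\xi)=\varphi(R^2-|\xi|^2)\hat f_0(\xi).$$
For $\zeta\in\mathbb C^n$ we have
$|\operatorname{Re}\sqrt{R^2-\zeta\cdot\zeta}|\le R+|\operatorname{Im}\zeta|$.
By the Paley--Wiener theorem, $f$ is supported within distance $\epsilon$ of
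the support of $f_0$, and hence in $D$. On $\Lambda$ we have
$|\hat f|\le|\hat f_0|$, so \eqref{frame} gives $A\|f\|_2^2\le B$. Therefore
\begin{equation}\label{jensen}
\sqrt K\ge\langle f,f_0\rangle=\int\varphi(R^2-|\xi|^2)|\hat f_0(\xi)|^2d\xi.
\end{equation}

Let $u_0=R^2-\|\nabla f_0\|_2^2/(4\pi^2)$, the mean of $R^2-|\xi|^2$ with
respect to $|\hat f_0|^2d\xi$. Suppose that $u_0>0$. The function $\varphi$ is
convex on $[0,\infty)$. On $(-\infty,0]$ it lies above its tangent at $0$,
since $\cos x\ge1-x^2/2$. So it lies above its tangent at $u_0$ on the whole
line, and \eqref{jensen} gives $\sqrt K\ge\varphi(u_0)$. Thus
$4\pi^2u_0\le\epsilon^{-2}\arccosh^2\sqrt K$, which is also true if
$u_0\le0$. Taking the infimum over $f_0$ proves \eqref{cosh}.

Now assume \eqref{mink}, and choose $\epsilon$ with $M(2\epsilon)^s=|D|/2$. The
function $\min(1,(d(x,\partial D)/\epsilon-1)_+)$ on $D$ belongs to
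$H_0^1(D_\epsilon)$. It equals $1$ on at least half of $D$, and its gradient is
at most $1/\epsilon$ on the rest. Hence
$\lambda_1(D_\epsilon)\le\epsilon^{-2}$, and \eqref{cosh} gives
$$R\le\frac{1+\log(2\sqrt K)}{2\pi\epsilon}
\le(1+\log K)\Big(\frac{2M}{|D|}\Big)^{1/s}.$$
This is \eqref{log}. \qed

\begin{remark}
For $n\ge2$, consider the supremum of $R|D|/P(D)$ over all sets $D$ and all
frames with $B/A\le K$. We have shown that it lies between $cK^{1-1/n}$ and
$CK^{1-1/n}$, and that it equals $\frac14$ when $K=1$. We have not determined
its exact value for $K>1$.
\end{remark}

\end{document}
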